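\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\rank{\operatorname{rank}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\ord{\operatorname{ord}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}
\title{Minimal monomial subschemes of codimension two}
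\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore and Nagel proved that a tetrahedral curve which is not arithmetically Cohen-Macaulay is minimal in its even liaison class exactly when it is S-minimal, that is, when a certain numerical reduction cannot be applied to it. We decide minimality for every unmixed monomial ideal of height two, in any number of variables. More precisely, we give a combinatorial formula for the distance from such an ideal to the minimal elements of its class, and for their Hilbert function. We also decide when a minimal monomial ideal is the only minimal element of its class. For the higher-dimensional analogues of tetrahedral curves, we show that S-minimality implies both minimality and a linear resolution, provided that the subscheme is locally Cohen-Macaulay. Without that hypothesis S-minimality does not imply minimality in any projective space of dimension at least four, and the class may have no monomial minimal element at all.
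\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{MN}, extending the thesis of Schwartau \cite{Sw}, Migliore and Nagel studied the ideals
\begin{equation}\label{eq-skel}
I=\bigcap_{1\le i<j\le n}(x_i,x_j)^{a_{ij}}\subset k[x_1,\dots,x_n]
\end{equation}
for $n=4$. These define the \emph{tetrahedral curves}. They found a numerical reduction that undoes a basic double link, and called a curve \emph{S-minimal} if the reduction cannot be applied. Their two main theorems say that a non-trivial S-minimal curve has a linear resolution (\cite{MN}, Theorem 4.2) and is minimal in its even liaison class (\cite{MN}, Theorem 5.1). In parts (7), (9) and (1) of their Question 7.4 they ask what happens in higher projective space, what happens for other monomial ideals, and when the minimal curve is unique. This paper treats all three questions in codimension two.

Later work determined the Betti numbers of all tetrahedral curves \cite{FMN}, listed the arithmetically Cohen-Macaulay (ACM) ones \cite{Fr}, and studied their local cohomology \cite{GiH}. The Cohen-Macaulay property of (\ref{eq-skel}) has been characterized for all $n$ by Francisco \cite{Fr}; see also \cite{MT}. As far as we know, the minimality theorem has not been extended. Its proof uses the criterion of Lazarsfeld and Rao \cite{LR}, which is sufficient but not necessary. There is also a general construction of minimal elements, due to Martin-Deschamps and Perrin \cite{MDP} and extended in \cite{No}, \cite{Na}. It requires the ranks of certain submodules of a reflexive module at all primes of height one. We compute these ranks for every unmixed monomial ideal of height two.

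The basic notion is that of a \emph{cut} of $I$, a pair of coprime monomials $A,B$ with $I\subset(A,B)$. If $\deg AB>d$, then each generator of degree at most $d$ is divisible by exactly one of $A$ and $B$. So the cuts partition these generators. An uncrossing argument, of the kind that Gomory and Hu \cite{GH} used for networks, shows that the required ranks are found by counting the parts of such partitions.

Our main result is Theorem \ref{thm-main}. For any unmixed monomial ideal of height two that is not ACM, it gives the exact distance to the minimal elements of the even liaison class, together with their Hilbert function and degree. Corollary \ref{cor-crit} extracts a necessary and sufficient condition for minimality. Neither result assumes that the subscheme is locally Cohen-Macaulay or has the form (\ref{eq-skel}), so they also cover many curves in $\PP^3$ that are not tetrahedral. Theorem \ref{thm-unique} then characterizes the minimal monomial ideals that are the only minimal element of their class.

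We give two applications. The first, Theorem \ref{thm-range}, determines how far the theorems of \cite{MN} extend to the ideals (\ref{eq-skel}). Both hold for every $n$ if the subscheme is locally Cohen-Macaulay, as curves automatically are. For $n\ge5$ this rests on a rigidity statement: up to renumbering there is just one such S-minimal subscheme (Theorem \ref{thm-lcm}). Without local Cohen-Macaulayness, S-minimality implies minimality only for $n\le4$. For $n\ge6$ we even find classes in which no minimal element is monomial, so that no reduction procedure within monomial ideals could succeed. The second application, Corollary \ref{cor-tet}, answers the uniqueness question for tetrahedral curves by a single inequality.

\section{Background}

Let $k$ be an algebraically closed field and $R=k[x_1,\dots,x_n]$, where $n\ge4$. We identify a subscheme of $\PP^{n-1}$ with its saturated ideal. Modules are finitely generated and graded. We write $[M]_d$ for the degree $d$ component of $M$, and $M\tr d$ for the submodule generated by the elements of degree at most $d$. Elements of $M$ are \emph{independent at} a prime $\fp$ if their images in $M\otimes k(\fp)$ are linearly independent. For liaison we refer to \cite{Mi}.

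Let $I$ be an unmixed homogeneous ideal of height two. An \emph{N-type resolution} of $I$ is an exact sequence
\[
0\to P\to N\to I\to0
\]
with $P$ free, $N$ reflexive and $\Ext^1(N,R)=0$. The module $N$ is free if and only if $I$ is ACM. We use Rao's correspondence in the following form.

\begin{theorem}[\cite{Rao}, \cite{No}, \cite{Na}; see also \cite{Ha}]\label{thm-rao}
An unmixed ideal $I'$ of height two is evenly linked to $I$ if and only if there are free modules $P',Q$, an integer $h$ and an exact sequence
\begin{equation}\label{eq-rao}
0\to P'\to N\oplus Q\to I'(h)\to0.
\end{equation}
\end{theorem}

Suppose that $I$ is not ACM. Then $h$ is determined by $I'$, because
\begin{equation}\label{eq-ext}
\Ext^i(I',R)\cong\Ext^i(I,R)(h)\quad\mbox{for } i\ge2.
\end{equation}
Let $\delta(I)$ be the largest value of $-h$. The ideals $I'$ that attain it are the \emph{minimal elements} of the class. Thus $I$ is minimal if and only if $\delta(I)=0$. By the Lazarsfeld-Rao property (\cite{LR}, \cite{BBM}, \cite{MDP}, \cite{No}, \cite{Na}), the whole class is obtained from a minimal element by basic double links and deformations.

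Let $p_d,p'_d,q_d$ be the ranks of $P\tr d,P'\tr d,Q\tr d$. Comparing first Chern classes gives
\begin{equation}\label{eq-h}
-h=\sum_{d\in\ZZ}(p'_d-q_d-p_d).
\end{equation}

\begin{lemma}\label{lem-depth}
Homogeneous elements $m_1,\dots,m_r$ of a reflexive module $N$ span a free submodule $P'$ of rank $r$ with torsion-free quotient if and only if they are independent at every prime of height one. If this holds and $N$ is non-free of rank $r+1$, then $N/P'\cong I'(h)$ for an unmixed ideal $I'$ of height two.
\end{lemma}

\begin{proof}
At a prime of height one, torsion-free modules are free. This gives necessity. Conversely, independence makes $P'$ free, and makes $N/P'$ free at primes of height at most one. At a prime of height $c\ge2$, the depth of $N/P'$ is at least $\min\{2,c-1\}$. So $N/P'$ is torsion-free. If it has rank one, it is a shift of an ideal $I'$ of height at least two, and $I'\ne R$ since $N$ is not free. The depth bound excludes associated primes of $R/I'$ of height greater than two.
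\end{proof}

Put $\alpha_d=\rank N\tr d$. Let $\beta_d$ be the minimum, over the primes $\fp$ of height one, of the dimension of the span of $N\tr d$ in $N\otimes k(\fp)$. Then $\beta_d\le\alpha_d$. Call $d$ \emph{good} if $N\tr d$ is free and $\beta_d=\alpha_d$. If $d$ is good then so is $d-1$, since $N\tr{d-1}$ is a direct summand of $N\tr d$. All $d$ are good if and only if $N$ is free. Otherwise let $\tau$ be the largest good integer, and set
\[
\rho_d=\begin{cases}\alpha_d&\mbox{if } d\le\tau,\\ \min\{\alpha_d-1,\beta_d\}&\mbox{if } d>\tau.\end{cases}
\]
The next result is essentially that of Martin-Deschamps and Perrin \cite{MDP}; compare \cite{No} and \cite{Ha}, Proposition 2.6. We include a proof because conventions for $\tau$ vary.

\begin{proposition}\label{prop-q}
Suppose that $I$ is not ACM. Then $\delta(I)=\sum_d(\rho_d-p_d)$. The ideal $I'$ in (\ref{eq-rao}) is minimal if and only if $p'_d-q_d=\rho_d$ for all $d$.
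\end{proposition}

\begin{proof}
By (\ref{eq-h}) it suffices to show that $p'_d-q_d\le\rho_d$ always holds, and that some sequence (\ref{eq-rao}) gives equality for all $d$.

Lemma \ref{lem-depth} gives $p'_d-q_d\le\beta_d$. Suppose that $p'_d-q_d=\alpha_d$. Then $\beta_d=\alpha_d$, and $(N\tr d\oplus Q\tr d)/P'\tr d$ is a torsion submodule of the torsion-free module $(N\oplus Q)/P'\tr d$. Hence it vanishes, $N\tr d$ is free, and $d\le\tau$. This proves the inequality.

The module $N/N\tr\tau$ is torsion-free by Lemma \ref{lem-depth}, and $N\tr{\tau+1}\neq N\tr\tau$. So $\alpha_{\tau+1}>\alpha_\tau$, and $\rho$ is non-decreasing. Its final value is $r=\rank N-1$. Write $\rho_d=\#\{i : d_i\le d\}$ with $d_1\le\dots\le d_r$. By Lemma \ref{lem-depth} it remains to find $m_i\in[N]_{d_i}$ that are independent at all primes of height one. We begin with a basis of $N\tr\tau$.

Suppose that $m_1,\dots,m_{i-1}$ have been chosen and $d_i>\tau$. Let $V$ be the image of $[N]_{d_i}$ in the torsion-free module $N/(m_1,\dots,m_{i-1})$. Since $i\le\rho_{d_i}$, the space $V$ generates a module of rank at least two, and it does not vanish at any prime of height one. Take $0\ne v\in V$. It vanishes at finitely many such primes. Take $v'\in V$ that is independent of $v$ over $R$ and vanishes at none of them. Then $v,v'$ are dependent at only finitely many primes of height one, and at each of these $v'+\lambda v$ vanishes for at most one $\lambda\in k$. Let $m_i$ be a lift of $v'+\lambda v$ for general $\lambda$.
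\end{proof}

\section{Reduction and S-minimality in Higher Dimension}

\begin{definition}
A \emph{skeletal subscheme} of $\PP^{n-1}$ is one defined by an ideal (\ref{eq-skel}), with \emph{weights} $a_{ij}=a_{ji}\ge0$. It is \emph{trivial} if all weights are zero.
\end{definition}

Suppose that $I$ is non-trivial and that some index $v$ satisfies
\begin{equation}\label{eq-red}
a_{vj}+a_{vl}\ge a_{jl}\quad\mbox{for all distinct } j,l\ne v.
\end{equation}
Then $F=\prod_{j\ne v}x_j^{a_{vj}}$ lies in $I$, and it divides every monomial of $I$ that is prime to $x_v$. Hence $I=x_vI'+(F)$, where $I'=I:x_v$ is obtained by lowering each positive $a_{vj}$ by one. So $I$ is a basic double link of $I'$. If $I$ is not ACM, then $\delta(I)=\delta(I')+1$. For $n=4$, passing from $I$ to $I'$ is the reduction of \cite{MN}, Proposition 3.1. We call $I$ \emph{S-minimal} if it is non-trivial and (\ref{eq-red}) fails for every $v$.

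For $u\in\NN^n$, let $H_u$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent if $u_i+u_j\ge a_{ij}$. A \emph{hole} is an induced cycle of length at least four. Part (a) of the next lemma is due to Francisco.

\begin{lemma}\label{lem-holes}
Let $I$ be a non-trivial skeletal subscheme.
\begin{itemize}
\item[(a)] $I$ is ACM if and only if no $H_u$ has a hole.
\item[(b)] $I$ is locally Cohen-Macaulay if and only if no $H_u$ has a hole of length less than $n$.
\item[(c)] $I$ is ACM if and only if it reduces to the trivial subscheme. In particular, an S-minimal subscheme is not ACM.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the graph with vertices $(i,p)$, where $0\le p\le\max_{j,l} a_{jl}$, in which $(i,p)$ and $(j,q)$ are adjacent if $i=j$ or $p+q\ge a_{ij}$. By \cite{Fr}, Proposition 3.1, Remark 3.2 and Lemma 3.3, $I$ is ACM if and only if $H$ has no hole. For $p<p'$, the closed neighbourhood of $(i,p)$ is contained in that of $(i,p')$. So no hole contains both vertices, and (a) follows.

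The chart $x_v\neq0$ is the affine cone defined by the weights $a_{ij}$ with $i,j\ne v$. Applying (a) in $n-1$ variables to each chart gives (b).

If $I$ is ACM, then by Dirac's theorem \cite{Di} some vertex $(v,p)$ of $H$ has pairwise adjacent neighbours. The same then holds for $(v,0)$. Its neighbours include all $(j,a_{vj})$, so (\ref{eq-red}) holds. Basic double links preserve the ACM property and its failure, so (c) follows by induction on the sum of the weights.
\end{proof}

Arrange $1,\dots,n$ in a cycle, and call a pair of indices a \emph{side} or a \emph{diagonal} accordingly. Let $Z_n$ be the skeletal subscheme with weight $0$ on the sides and $1$ on the diagonals. The reduced case of the following theorem is known; compare \cite{VZ}.

\begin{theorem}\label{thm-lcm}
Let $n\ge5$. Up to renumbering the variables, $Z_n$ is the only locally Cohen-Macaulay, S-minimal subscheme of $\PP^{n-1}$. Its minimal free resolution is
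\[
0\to R(-n)\to R(-n+1)^n\to R(-n+2)^n\to I_{Z_n}\to0.
\]
\end{theorem}

\begin{proof}
The generators of $I_{Z_n}$ are the monomials $x_1\cdots x_n/x_ix_{i+1}$. Place them in order at the vertices of a solid $n$-gon. The faces whose labels divide a given monomial form the whole polygon, an edge, a vertex or the empty set. So the polygon supports a resolution (\cite{BS}, Proposition 1.2), which is the one stated. It shows that $\Ext^2(I_{Z_n},R)\cong k(n)$, so $Z_n$ is locally Cohen-Macaulay. Condition (\ref{eq-red}) fails for $j=v-1$ and $l=v+1$.

Conversely, let $I$ be locally Cohen-Macaulay and S-minimal. By Lemma \ref{lem-holes} we may assume that some $H_u$ is the cycle $1,\dots,n$. Put $m_{ij}=a_{ij}-u_i-u_j$. Then $m_{ij}\le0$ on the sides and $m_{ij}\ge1$ on the diagonals.

{\it Claim 1}: For every such $u$, we have $m_{ij}=1$ on all diagonals.

Raise $u_i$ by the least value of $m_{ij}$ on a diagonal at $i$. Now $i$ has at least three neighbours on the path $i+1,\dots,i-1$, including both ends. If it is not adjacent to the whole path, we obtain a hole that omits one of these neighbours, contradicting Lemma \ref{lem-holes}(b). So $m_{ij}$ is constant on the diagonals at $i$. The diagonals form a connected graph since $n\geq5$, so they all have the same value. If it exceeded $1$, raising $u_1$ by one would preserve $H_u$ and destroy this constancy.

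{\it Claim 2}: If $u_i>0$, then $m_{i-1,i}=0$ or $m_{i,i+1}=0$.

Otherwise lowering $u_i$ by one preserves $H_u$ and contradicts Claim 1.

{\it Claim 3}: If $u_i>0$ and $u_{i+1}>0$, then $m_{i,i+1}\ge-1$.

Otherwise $m_{i-1,i}=m_{i+1,i+2}=0$ by Claim 2. Lower $u_i,u_{i+1}$ by one and raise $u_{i-1},u_{i+2}$ by one. By Claim 1, the vertices $i-1,i,i+1,i+2$ now form a hole of length $4<n$.

Suppose that $u_v>0$. Then $m_{vj}\ge-u_v$ for all $j$. This follows from $a_{vj}\ge0$ if $u_j=0$, and from Claims 1 and 3 otherwise. By Claim 2, at most one $m_{vj}$ is negative. Hence
\[
a_{vj}+a_{vl}-a_{jl}=2u_v+m_{vj}+m_{vl}-m_{jl}\ge u_v-1\ge0,
\]
contradicting S-minimality. So $u=0$ and $a_{ij}=m_{ij}$, which gives $I=I_{Z_n}$.
\end{proof}

\section{An N-type Resolution of a Monomial Subscheme}\label{sec-N}

In this section and the next, $I$ is an arbitrary unmixed monomial ideal of height two. We write $\ord_if$ for the exponent of $x_i$ in a monomial $f$.

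\begin{definition}
A \emph{cut} of $I$ is an ordered pair $(A,B)$ of coprime monomials with $I\subset(A,B)$. Its \emph{degree} is $\deg AB$. It is \emph{trivial} if $A=1$ or $B=1$. It \emph{separates} an ordered pair of monomials $(f,g)$ if $A\mid f$ and $B\mid g$.
\end{definition}

For each $i$, some generator of $I$ is prime to $x_i$. So the exponents in a non-trivial cut are bounded by those of the generators, and the set $T$ of non-trivial cuts is finite. The irreducible components $(x_i^p,x_j^q)$ of $I$ are cuts, so $I=\bigcap_{(A,B)\in T}(A,B)$.

\begin{definition}\label{def-num}
Let $G_d$ be the set of minimal monomial generators of $I$ of degree at most $d$. For $f\in G_d$ put
\begin{align*}
S_d(f)&=\{\mbox{cuts $(A,B)$ of degree greater than $d$ with } A\mid f\},\\
S_{d,i}(f)&=\{(A,B)\in S_d(f) : x_i\nmid f/A\}.
\end{align*}
Define the following integers.
\begin{itemize}
\item $c_d$ is the number of distinct sets $S_d(f)$.
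\item $b_{d,i}$ is the number of distinct non-empty sets $S_{d,i}(f)$, and $b_d=\min_ib_{d,i}$.
\item $\gamma_d$ is the number of connected components of the graph on $G_d$ in which $f$ and $g$ are adjacent if $\deg\lcm(f,g)\le d$.
\end{itemize}
\end{definition}

The trivial cuts serve only to make $S_d(f)$ non-empty, and to make $S_{d,i}(f)$ non-empty when $x_i\nmid f$. So these numbers are found by a finite count, and they do not depend on $k$.

For $t\in T$ write $t=(A_t,B_t)$, and define the $\ZZ^n$-graded module
\[
N=\{(f,(y_t,y'_t)_{t\in T}) : f,y_t,y'_t\in R \mbox{ and } f=y_tA_t+y'_tB_t\mbox{ for all }t\}.
\]
The projection $\pi$ to the first coordinate has image $I$. Its kernel $P$ is free. A basis consists of the elements $e_t$, of degree $\deg t$, whose only non-zero coordinates are $(y_t,y'_t)=(B_t,-A_t)$.

\begin{proposition}\label{prop-N}
The sequence $0\to P\to N\to I\to0$ is an N-type resolution.
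\end{proposition}

\begin{proof}
The module $N$ is the kernel of a map of free modules, so it is reflexive. The map $\Ext^1(I,R)\to\Ext^1(N,R)$ is onto. It therefore suffices to lift $\pi$ to $E$ for every $\ZZ^n$-graded extension
\[
0\to x^uR\to E\to I\to0,\qquad u\in\ZZ^n.
\]
The module $E$ is torsion-free, and the extension splits over the Laurent polynomial ring $L$. So we may regard $E$ as a graded submodule of $I\oplus L$ that projects onto $I$ with kernel $0\oplus x^uR$.

Let $U$ be the set of monomials of $I$ outside $x^uR$. Each $f\in U$ has a unique lift $(f,\lambda(f)f)\in E$ with $\lambda(f)\in k$. If $f,g\in U$ and $f\mid g$, then $\lambda(f)=\lambda(g)$. For a monomial $f\in I\cap x^uR$, every $(f,\mu f)$ with $\mu\in k$ lies in $E$. Now $U$ is the union of the sets $U_i=\{f\in U:\ord_if<u_i\}$ with $u_i>0$. Each $U_i$ is non-empty and closed under least common multiples, so $\lambda$ takes a single value $\lambda_i$ on it.

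If $\lambda$ takes at most one value, the extension splits. Otherwise, for each value $\mu$, put
\[
A_\mu=\prod_{\lambda_i=\mu}x_i^{u_i},\qquad B_\mu=\prod_{\lambda_i\ne\mu}x_i^{u_i},
\]
where only indices with $u_i>0$ occur. A monomial of $I$ divisible by neither would lie in some $U_i\cap U_j$ with $\lambda_i\ne\lambda_j$. Hence $t(\mu)=(A_\mu,B_\mu)$ belongs to $T$. Define $\theta:N\to I\oplus L$ by
\[
\theta(f,(y_t,y'_t))=\Big(f,\ \sum_\mu\mu\,y'_{t(\mu)}B_\mu\Big).
\]
Let $m\in N$ be non-zero of multidegree $w$. If $x^w\in x^uR$, then $\theta(m)\in E$. If not, then $0\le w_i<u_i$ for some $i$. This forces $y_{t(\lambda_i)}=0$, and $y'_{t(\mu)}=0$ for $\mu\ne\lambda_i$. Thus $\theta(m)=(f,\lambda_if)\in E$, and $\theta$ is the required lift.
\end{proof}

To compute $\alpha_d$ and $\beta_d$ we need a combinatorial lemma. Its proof adapts the uncrossing of minimum cuts in \cite{GH}.

\begin{lemma}\label{lem-uncross}
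Let $\cC$ be either the set of all cuts, or the set of cuts with $\ord_iAB=j$ for fixed $i$ and $j\geq1$. Let $W$ be a finite set of at least two monomials of $I$, and let $f_0\in W$. Assume that
\begin{itemize}
\item[(i)] no member of $W$ is divisible by $AB$ for a cut in $\cC$ of degree greater than $d$;
\item[(ii)] any two members of $W$ are separated by a cut in $\cC$ of degree greater than $d$.
\end{itemize}
Then there is a cut $(A,B)\in\cC$ of degree greater than $d$ such that $A$ divides exactly one member of $W$, and this member is not $f_0$.
\end{lemma}

\begin{proof}
The set $\cC$ is closed under interchanging $A$ and $B$. If $t=(A,B)$ and $t'=(A',B')$ are in $\cC$, then so are
\[
t_+=(\gcd(A,A'),\lcm(B,B'))\quad\mbox{and}\quad t_-=(\lcm(A,A'),\gcd(B,B')).
\]
For instance, a monomial of $I$ that is not divisible by $\gcd(A,A')$ is divisible by both $B$ and $B'$. Moreover, $\deg t_++\deg t_-=\deg t+\deg t'$.

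Call a cut \emph{optimal} for a pair of distinct members of $W$ if it has the largest degree among the cuts in $\cC$ that separate the pair. By (ii) its degree exceeds $d$. By (i), each member of $W$ is then divisible by exactly one of its two entries. Put $Y(A,B)=\{f\in W:A\mid f\}$. Among the optimal cuts $t$ with $f_0\notin Y(t)$, choose one with $Y(t)$ as small as possible. Say $t=(A,B)$ is optimal for $(f,g)$.

Suppose that $Y(t)$ contains some $f'\neq f$. Let $t'=(A',B')$ be optimal for $(f,f')$ or for $(f',f)$, the order being chosen so that $B'\mid g$. Then $t_+$ separates $(f,g)$, so $\deg t_+\le\deg t$. Hence $\deg t_-\ge\deg t'$. Since $A$ divides both $f$ and $f'$, the cut $t_-$ separates the same pair as $t'$, and so is optimal for it. But $Y(t_-)$ is contained in $Y(t)$ and omits $f$ or $f'$. This contradiction shows that $Y(t)=\{f\}$.
\end{proof}

\begin{proposition}\label{prop-ranks}
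For all $d$ we have $\alpha_d=p_d+c_d$ and $\beta_d=p_d+b_d$.
\end{proposition}

\begin{proof}
Let $\fp$ be a prime of height at most one. The module $\bar N=N/P\tr d$ is obtained by forgetting the coordinates $y_t,y'_t$ with $\deg t\le d$. It is torsion-free, so $P\tr d_\fp$ is a direct summand of $N_\fp$. Since $I_\fp=R_\fp$, the module $\bar N_\fp$ is cut out of its ambient free module by the remaining equations $f=y_tA_t+y'_tB_t$. So it too is a direct summand.

The image of $N\tr d$ in $\bar N$ is generated by the lifts of the $f\in G_d$. Such a lift has $(y_t,y_t')=(f/A_t,0)$ or $(0,f/B_t)$, according as $A_t$ or $B_t$ divides $f$. Hence the span of $N\tr d$ in $N\otimes k(\fp)$ has dimension $p_d$ plus the rank over $k(\fp)$ of the following matrix. Its rows are indexed by $G_d$ and its columns by the cuts of degree greater than $d$. The entry at $f$ and $(A,B)$ is $f/A$ if $A\mid f$, and zero otherwise.

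Rescale the rows and columns by monomials that are units at $\fp$. If $\fp$ contains no variable, we obtain the incidence matrix of the sets $S_d(f)$. If $\fp=(x_i)$, we obtain that of the sets $S_{d,i}(f)$. It remains to show that in each case the distinct non-zero rows are linearly independent.

Consider a linear relation among distinct rows $S_d(f)$, $f\in W$, with all coefficients non-zero. Then $|W|\ge2$. Lemma \ref{lem-uncross}, applied to the set of all cuts, gives a column with exactly one non-zero entry in these rows. This is impossible.

The cuts in $S_{d,i}(f)$ satisfy $\ord_iA=\ord_if$. So in the second case it suffices to consider a relation among distinct non-zero rows indexed by a set $W'$ on which $\ord_i$ has a constant value $j$. If $j=0$, then $S_{d,i}(f)=S_d(f)$ and we are done. If $j\ge1$, let $\cC$ be the set of cuts with $\ord_iAB=j$. Choose a monomial $f_0\in I$ prime to $x_i$, and put $W=W'\cup\{f_0\}$. Condition (i) of the lemma is clear. Distinctness of the rows gives (ii) for pairs in $W'$, and any cut in $S_{d,i}(f)$ separates $(f,f_0)$. The lemma produces a cut with $B\mid f_0$, hence with $\ord_iA=j$. It lies in $S_{d,i}(f)$ for exactly one $f\in W'$, again a contradiction.
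\end{proof}

In particular $b_d\le c_d$. Also $c_d\le\gamma_d$, since a cut of degree greater than $d$ cannot separate two monomials whose least common multiple has degree at most $d$.

\begin{lemma}\label{lem-good}
An integer $d$ is good if and only if $b_e=\gamma_e$ for all $e\le d$.
\end{lemma}

\begin{proof}
Both conditions hold for $d\ll0$, so we may assume that $d-1$ is good. Let $\Phi\to N\tr d$ be a minimal free cover. An element of its kernel of degree at most $d$ lies in $\Phi\tr{d-1}$. This is a minimal cover of the free module $N\tr{d-1}$, so the element is zero. Thus $\Phi\to N$ is bijective in degrees at most $d$, and $P\tr d$ lifts to a submodule of $\Phi$.

The module $M=\Phi/P\tr d$ has generators and relations in degrees at most $d$, and it maps bijectively to $I$ in those degrees. The same is true of the module $M'$ with generators indexed by $G_d$ and with the Taylor relations for the pairs $f,g$ such that $\deg\lcm(f,g)\le d$. These properties determine a module, so $M\cong M'$. Inverting the variables shows that $\rank M'=\gamma_d$.

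Therefore $N\tr d$ has $p_d+\gamma_d$ minimal generators. Its rank is $p_d+c_d$, so it is free if and only if $c_d=\gamma_d$. By Proposition \ref{prop-ranks}, $d$ is good if and only if $b_d=c_d=\gamma_d$.
\end{proof}

\section{Minimality in the Even Liaison Class}

We can now state the main result. We write $H_J(z)$ for the Hilbert series of an ideal $J$, and $\deg J$ for the degree of the subscheme that it defines.

\begin{theorem}\label{thm-main}
Let $I\subset R$ be an unmixed monomial ideal of height two. Then $I$ is ACM if and only if $b_d=\gamma_d$ for all $d$. If it is not, let $d_0$ be the least integer with $b_{d_0}\ne\gamma_{d_0}$, and put
\[
\eps_d=\begin{cases}c_d&\mbox{if } d<d_0,\\ \min\{c_d-1,\,b_d\}&\mbox{if } d\ge d_0.\end{cases}
\]
Then
\[
\delta(I)=\sum_d\eps_d .
\]
With $\delta=\delta(I)$, every minimal element $I_0$ of the even liaison class of $I$ satisfies
\[
z^{\delta}H_{I_0}(z)=H_I(z)-\frac{\sum_d\eps_dz^d}{(1-z)^{n-1}}
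\quad\mbox{and}\quad
\deg I_0=\deg I-\sum_dd\,\eps_d+\binom{\delta}{2}.
\]
\end{theorem}

\begin{proof}
Use the resolution of Proposition \ref{prop-N}. Lemma \ref{lem-good} gives the first statement, and shows that $\tau=d_0-1$. By Proposition \ref{prop-ranks} we have $\rho_d-p_d=\eps_d$. So Proposition \ref{prop-q} gives the formula for $\delta$.

It also shows that the sequence (\ref{eq-rao}) for $I_0$ has $p'_d-q_d-p_d=\eps_d$. The Hilbert series of $P$ is $\sum_dp_dz^d/(1-z)^{n-1}$, and similarly for $P'$ and $Q$. This gives the formula for $H_{I_0}$. For an ideal $J$ of height two we have
\[
(1-z)^nH_J(z)\equiv1-(\deg J)(1-z)^2 \pmod{(1-z)^3}.
\]
Comparing the coefficients of $(1-z)^2$ gives the degree.
\end{proof}

\begin{corollary}\label{cor-crit}
Suppose that $I$ is not ACM. Then $I$ fails to be minimal in its even liaison class if and only if some integer $d$ satisfies both of the following conditions.
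\begin{itemize}
\item[(i)] For every variable $x_i$ there are $f\in G_d$ and a cut $(A,B)$ of degree greater than $d$ such that $A\mid f$ and $x_i\nmid f/A$.
\item[(ii)] Either $\dim_k[I]_d=1$, or a cut of degree greater than $d$ separates two members of $G_d$.
\end{itemize}
In particular, $I$ is minimal if no non-trivial cut has degree greater than the initial degree of $I$.
\end{corollary}

\begin{proof}
Condition (i) says that $b_d\ge1$, and the second alternative in (ii) says that $c_d\ge2$. Let $s$ be the initial degree. Then $d_0\ge s$, so all $\eps_d\ge0$, and $\gamma_s=\dim_k[I]_s$.

If $b_d\ge1$ and $c_d\ge2$, then $\eps_d\ge1$. If $b_d\ge1$ and $\dim_k[I]_d=1$, then $d=s$ and $b_s=\gamma_s=1$, so $\eps_s=1$. Conversely, let $\eps_d\ge1$. If $d\ge d_0$, then (i) and (ii) hold for $d$. If $d<d_0$, then $s\le d<d_0$. So $b_s=c_s=\dim_k[I]_s$, and the conditions hold for $s$.

Under the hypothesis of the last statement, (ii) forces $d=s$ and $|G_s|=1$. Then (i) fails for any variable that divides this generator.
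\end{proof}

\begin{example}
Let $I=(x_1^m,x_2^m)\cap(x_3,x_4)$ with $n=4$ and $m\ge2$. There are four generators, all of degree $m+1$. The non-trivial cuts of largest degree are $(x_1^m,x_2^m)$ and its reverse. So $d_0=m+1$. We have $c_d=2$ and $b_d\ge1$ for $m+1\le d<2m$, and $c_d=1$ for $d\ge2m$. Hence $\delta(I)=m-1$, and the minimal curves have degree two. This agrees with the fact that $R/(x_1^m,x_2^m,x_3,x_4)$ is, up to shift, the Hartshorne-Rao module of a double line.
\end{example}

The same resolution also decides whether the minimal element is unique.

\begin{theorem}\label{thm-unique}
Suppose that $I$ is not ACM and is minimal in its even liaison class. Then it is the only minimal element if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever a non-trivial cut $(A,B)$ separates monomials $(F,f)$ of $I$ and $\deg F=\deg AB$, we have $Ff/AB\in I$.
\end{itemize}
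\end{theorem}

\begin{proof}
Suppose that $t=(A,B)$, $F$ and $f$ violate $(*)$. Choose a homogeneous lift $\tilde F\in N$ of $F$ with $(y_t,y_t')=(F/A,0)$. In the basis of $P$, replace $e_t$ by $e_t+\lambda\tilde F$. The new elements are independent at each prime of height one that does not contain $F$. At each of the finitely many others, they are dependent for at most one $\lambda$. So for general $\lambda$, Lemma \ref{lem-depth} and (\ref{eq-h}) show that the quotient of $N$ by these elements is a minimal element $I'$ of the class.

The map $\pi+\lambda(F/A)y'_t:N\to R$ kills the new elements. It induces a non-zero map $I'\to R$ of degree zero, which must be multiplication by a scalar. Its image is therefore $I'$. Applying it to a lift of $f$ with $y'_t=f/B$ gives $f+\lambda Ff/AB\in I'$. Hence $I'\ne I$.

Now assume $(*)$. We first show that every map $P\to I$ of degree zero extends to a map $N\to I$. It suffices to treat the map that sends one $e_t$ to a monomial $F$ and kills the other basis elements. Write $t=(A,B)$. By symmetry we may assume that $A\mid F$. Then $-(F/A)y'_t$ extends the map to $N$. Its image is generated by $F$ and by monomials $Ff/AB$ with $f\in I$ and $B\mid f$. So it lies in $I$.

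Let $I'$ be any minimal element. By Proposition \ref{prop-q}, its sequence (\ref{eq-rao}) has $h=0$ and $P'\cong P\oplus Q$. Put $P_1=P\oplus Q$ and $N_1=N\oplus Q$. Then $I$ and $I'$ are the cokernels of two elements $\varphi,\varphi'$ of the vector space $V=[\Hom(P_1,N_1)]_0$.

Let $\psi\in V$. By the above, the composition of $\psi$ with $N_1\to I$ extends to $N_1$. This extension lifts to an endomorphism $\Theta$ of $N_1$, because $\Ext^1(N_1,P_1)=0$. Hence $\psi=\Theta\varphi+\varphi\Xi$ for an endomorphism $\Xi$ of $P_1$. This says that the orbit map of $\varphi$, under the degree zero automorphisms of $N_1$ and $P_1$, has surjective differential. So the maps with cokernel isomorphic to $I$ are dense in $V$.

Fix a basis $e_1,\dots,e_r$ of $P_1$, and identify the double dual of $\bigwedge^{r+1}N_1$ with a shift of $R$. For $\psi\in V$ define $\pi_\psi:N_1\to R$ by
\[
\pi_\psi(m)=\psi(e_1)\wedge\dots\wedge\psi(e_r)\wedge m .
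\]
This depends polynomially on $\psi$. If the cokernel of $\psi$ is an ideal $J$ of height two, then $\pi_\psi$ induces a map $J\to R$ that is bijective in codimension one. So its image is $J$. By density, $\pi_\psi(N_1)\subset I$ for all $\psi\in V$. Thus $I'\subset I$, and equality holds because the Hilbert functions agree.
\end{proof}

\section{Applications to Skeletal Subschemes}

For a skeletal subscheme, localizing at $(x_i,x_j)$ shows that
\begin{equation}\label{eq-cut}
I\subset(x_i^p,x_j^q)\iff p+q\le a_{ij}+1\qquad(p,q\ge1).
\end{equation}
A pair $(A,B)$ of coprime monomials is a cut if and only if this holds for every $x_i^p\mid A$ and $x_j^q\mid B$.

\begin{theorem}\label{thm-range}
\begin{itemize}
\item[(a)] Let $n\ge4$. A locally Cohen-Macaulay skeletal subscheme of $\PP^{n-1}$ that is not ACM is S-minimal if and only if it is minimal in its even liaison class. In that case it has a linear resolution.
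\item[(b)] For every $n\ge5$ there is an S-minimal subscheme of $\PP^{n-1}$ that is not minimal in its even liaison class.
\item[(c)] Let $n\ge6$, and let $I$ be the symbolic square of $I_{Z_n}$. Then $I$ is S-minimal, $\delta(I)=n-5$, and no minimal element of its even liaison class is monomial.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Minimality implies S-minimality, since a reduction lowers $\delta$. For $n=4$, the remaining assertions are \cite{MN}, Theorems 4.2 and 5.1. For $n\ge5$, Theorem \ref{thm-lcm} leaves only $Z_n$, whose resolution is linear. In a non-trivial cut of $Z_n$, the monomials $A$ and $B$ are squarefree, and no side of the cycle joins their supports. So at least two variables are missing, and the degree is at most $n-2$. This is the initial degree, so Corollary \ref{cor-crit} applies.

(b) In view of (c) we may take $n=5$. Let
\[
I=(x_1,x_2)^2\cap(x_1,x_3)^2\cap(x_3,x_4)^2\cap(x_2,x_4)\cap(x_2,x_5)\cap(x_4,x_5).
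\]
Condition (\ref{eq-red}) fails for $v=1,\dots,5$ with $(j,l)$ equal to $(4,5)$, $(3,4)$, $(2,5)$, $(1,2)$, $(1,3)$ respectively. So $I$ is S-minimal, and hence not ACM.

Let $x^u\in I$ have degree four. Then $u_1+u_2=u_3+u_4=2$ and $u_5=0$. It follows that $u_2,u_4\ge1$, and then $u_1+u_3\ge2$ forces $x^u=x_1x_2x_3x_4$. Thus $[I]_4$ is spanned by this monomial, which is prime to $x_5$. The cuts
\[
(x_1,x_2^2x_3^2),\quad(x_2,x_1^2x_4x_5),\quad(x_3,x_1^2x_4^2),\quad(x_4,x_2x_3^2x_5)
\]
have degree five. So both conditions of Corollary \ref{cor-crit} hold for $d=4$.

(c) The weights are $2$ on the diagonals and $0$ on the sides, so $I$ is S-minimal. It contains $F=x_1\cdots x_n$. If $x^u\in I$ and $u_v=0$, then $u_j\ge2$ for the $n-3$ diagonals $vj$, and $u_{v-1}+u_{v+1}\ge2$. So $x^u$ has degree at least $2n-4$. Hence $G_d=\{F\}$ for $n\le d\le2n-5$.

A non-trivial cut misses at least two variables. By (\ref{eq-cut}) its exponents are at most $2$, and not all equal $2$. So its degree is at most $2n-5$. For each $v$, the cut $(x_v,\prod_{j\ne v}x_j^{a_{vj}})$ has this degree. Therefore $b_d=c_d=\gamma_d=1$ for $n\le d\le2n-6$. Moreover $b_{2n-5}=0$, and $c_d=1$ for $d\ge2n-5$. Theorem \ref{thm-main} gives $\delta(I)=n-5$.

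For any monomial ideal $J$, we can compute $\Ext^2(J,R)$ from the Taylor resolution. On the dual complex, multiplication by $x_v$ is bijective from each multidegree whose $v$-th coordinate is non-negative. So the socle of $\Ext^2(J,R)$ lies in total degrees at most $-n$.

We claim that $\Ext^2(I,R)$ has a socle element of degree $-n$. For $0\neq u\in\{0,1\}^n$, the Taylor resolution identifies $\Ext^2(I,R)_{-u}$ with $\tilde H^1(\Delta_u;k)$. Here $\Delta_u$ consists of the sets of generators whose least common multiple is not divisible by $x^u$. It is the union, over the $i$ with $u_i=1$, of the simplices on the generators prime to $x_i$. The nerve of this cover is the subgraph of the cycle induced on the support of $u$. So the cohomology is $k$ for $u=(1,\dots,1)$, and it vanishes if exactly one $u_i$ is zero. This proves the claim.

By (\ref{eq-ext}), if $I_0$ is a minimal element then $\Ext^2(I_0,R)$ has a socle element of degree $-n+\delta(I)>-n$. So $I_0$ is not monomial in any system of coordinates.
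\end{proof}

We return to $\PP^3$ and answer Question 7.4(1) of \cite{MN}. The sufficiency below can also be deduced from the uniqueness criterion of \cite{LR}; see \cite{MN}, Remark 5.5(iii).

\begin{corollary}\label{cor-tet}
Let $C$ be an S-minimal tetrahedral curve whose largest weight is $a_{34}$. Let $w=\max_v\sum_{j\ne v}a_{vj}$ be the maximal weight of a facet. Then $C$ is the only minimal curve in its even liaison class if and only if
\[
a_{12}+a_{34}\ge w+2.
\]
\end{corollary}

\begin{proof}
Put $s=a_{12}+a_{34}$. By \cite{MN}, Corollary 3.5, Lemma 3.8 and Theorem 4.2, the weight $a_{34}$ exceeds each of $a_{13},a_{14},a_{23},a_{24}$, we have $s\ge w+1$, and $I=I_C$ is generated in degree $s$.

Every non-trivial cut has degree at most $w+1$. If $A$ or $B$ is a power of one variable, this is immediate from (\ref{eq-cut}). Otherwise each involves two variables. Then (\ref{eq-cut}) bounds the degree by $a_{13}+a_{24}+2$ or by $a_{14}+a_{23}+2$. These are at most $a_{13}+a_{34}+1$ and $a_{14}+a_{34}+1$ respectively. So if $s\ge w+2$, condition $(*)$ is vacuous.

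Let $s=w+1$. For a suitable $v$, the cut $(x_v,B)$ with $B=\prod_{j\ne v}x_j^{a_{vj}}$ has degree $s$. Define $v'$ by requiring that $\{v,v'\}$ be $\{1,2\}$ or $\{3,4\}$, and put $a=a_{vv'}>0$. Every generator has degree exactly $a$ in $x_v,x_{v'}$. Choose a generator $F$ prime to $x_{v'}$ and a generator $f$ prime to $x_v$. Then $x_v\mid F$ and $B\mid f$. The monomial $Ff/x_vB$ has degree $a-1$ in $x_v,x_{v'}$, so it is not in $I$. Thus $(*)$ fails, and Theorem \ref{thm-unique} completes the proof.
\end{proof}

\section{Remarks and problems}

\begin{remark}
Suppose that $I$ is squarefree, and let $H$ be the graph in which $ij$ is an edge if $I\not\subset(x_i,x_j)$. The generators of $I$ correspond to the complements of the maximal cliques of $H$. A non-trivial cut is a pair of disjoint non-empty vertex sets with no edge between them. Thus $c_{n-m}$ counts the maximal cliques with at least $m$ vertices, where two are identified if no set of fewer than $m$ vertices separates them. In this case Theorem \ref{thm-main} expresses the minimal shift through the connectivity of $H$.
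\end{remark}

\begin{remark}
In \cite{MN}, Remark 7.3, the variables are replaced by a regular sequence, and the extension of the minimality theorem is left open. Let $F_1,\dots,F_n$ be a regular sequence of forms of positive degree in a standard graded polynomial ring $S$, and map $R$ to $S$ by $x_i\mapsto F_i$. Then the formula $\delta(IS)=\sum_d\eps_d$ holds, provided that Definition \ref{def-num} is read with $\deg x_i=\deg F_i$.

Indeed, Section \ref{sec-N} uses only that the variables have positive degrees. Since $S$ is a graded free $R$-module, $N\otimes S$ gives an N-type resolution of $IS$. Moreover $(N\otimes S)\tr d=N\tr d\otimes S$ has the same rank and number of generators as $N\tr d$. A prime of height one in $S$ contracts to a prime of height at most one in $R$, and each $(x_i)$ occurs in this way. So $\alpha_d$, $\beta_d$ and $\tau$ are unchanged, and Proposition \ref{prop-q} applies over $S$.
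\end{remark}

Our methods depend on Rao's correspondence and say nothing about higher codimension. We have also not addressed the questions on unobstructedness in \cite{MN}. In codimension two, the following remain open.

\begin{question}
\begin{enumerate}
\item Which monomial ideals have a monomial minimal element in their even liaison class? By Theorem \ref{thm-range}, all locally Cohen-Macaulay skeletal subschemes that are not ACM do, but not all skeletal subschemes.
\item Can one decide from their cuts whether two monomial ideals are evenly linked?
\item Theorem \ref{thm-main} gives the Hilbert function of the minimal elements. Is there a similar description of their graded Betti numbers?
\end{enumerate}
\end{question}

\end{document}
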